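# Inferring the size of a sparse network without knowing its degree distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grand canonical network ensembles yield a Bayesian estimate of the number of nodes $N$ of a network from the subgraph induced by $n$ of them. So far this estimate has required the degree distribution as an input, and its accuracy has been unknown. Here we show that the degree distribution is not needed if the network has no isolated nodes, and we determine how large the sample must be. When the degrees can take $r\ge2$ consecutive values, the posterior of $N$ concentrates if and only if $n\gg N^{r/(r+1)}$. For $N^{r/(r+1)}\ll n\ll N$ it is Gaussian, with explicit mean and variance. For unbounded degrees the threshold is $n\gg N/\ln N$. We give estimators that are valid for individual networks of arbitrary topology. We prove that no method improves on their error, up to constants for bounded degrees and up to logarithms otherwise.

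## I. Introduction

Empirical networks are often observed only in part, and a basic question is how large the missing part is. The grand canonical ensembles introduced by Bianconi [1], building on Ref. [2], are a natural setting for this question because they treat the number of nodes $N$ as a random variable. Their main application in Ref. [1] is a posterior distribution for $N$, given the subgraph induced by $n$ sampled nodes. This posterior takes the degree distribution $p(k)$ of the whole network as an input. It is also conditioned on the unobserved number of links leaving the sample, and it comes from a saddle-point calculation with no guarantee of accuracy. An observer who does not know $N$, however, rarely knows $p(k)$.

Other approaches rely on additional information as well. Size estimators based on induced links use the true degrees or the neighbour lists of the sampled nodes [3–5]. Reconstructions of the degree distribution [6,7] and optimal estimators of motif counts [8] assume that the sampling fraction $f=n/N$ is known. Recently Xu *et al.* [9] have inferred an unknown sampling rate in a graphex model, but they assume that the population size is known. To our knowledge, no consistent estimator of $N$ from the induced subgraph alone, with $p(k)$ unknown, has been available.

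Here we construct such estimators and show that they are optimal. The idea is that sampling removes links and creates nodes of low degree. If we extrapolate the sample to larger and larger sizes, the true size is reached when the nodes of forbidden degree first disappear. With $\alpha=\min\{1/2,\ f/(2-2f)\}$, the outcome is the following.

| Knowledge of the degrees | Sample size necessary and sufficient | Optimal relative error |
|---|---|---|
| $r\ge2$ consecutive positive values | $n\gg N^{r/(r+1)}$ | $(N^r/n^{r+1})^{1/(2a)}$ |
| positive, bounded second moment | $n\gg N/\ln N$ | $n^{-\alpha/a}$, up to logarithms |

The integer $a$ is defined in Sec. III. It equals one when a finite fraction of the nodes has the smallest allowed degree. For bounded degrees we also obtain the limiting form of the posterior when $p(k)$ is inferred together with $N$.

Several of our tools come from problems in which $f$ is known. Sampled degrees are described by binomial thinning [10], and the inversion of thinning is a classical topic [11]. The variance of star counts is treated in Ref. [8]. The exponent $\alpha$, its change at $f=1/2$, and the use of analytic functions to construct hard instances are due to work on population recovery [12,13] (see also Ref. [14]). Laguerre polynomials appear in the extrapolation of species counts [15]. What is new here is the identification of $f$ itself, the optimal rates for $N$, the form of its posterior, and the proof of the lower bounds inside the ensemble of Ref. [1].

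## II. The grand canonical ensemble with unknown degree distribution

We add one level to the hierarchical model of Ref. [1].

1. *Number of nodes.* The size $N\ge N_0$ is drawn from $\pi(N)$.
2. *Degree distribution.* A distribution $p$ with minimum degree $m\geq1$ is drawn from a density $\Pi(p)$.
3. *Degree sequence.* The degrees $k_i$ are drawn independently from $p$. They are conditioned to be graphical, to be at most $K$, and to sum to $2L$, the even integer in $[mN,KN]$ closest to $\langle k\rangle N$.
4. *Network.* The network $G$ is uniform among the simple networks with these degrees.

Fixing $p$ gives back Ref. [1]. We write $\mathcal E(N,p)$ for the ensemble at fixed $N$ and $p$. The cutoff $K$ is a constant, except when $p$ has unbounded support, in which case $K=\lfloor N^{1/3}\rfloor$.

We observe only the subgraph $\hat G$ induced by $n$ nodes, chosen uniformly without replacement. Its degrees are $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_n)$. The number of ways to complete $\hat G$ to a network with prescribed degrees depends on $\hat G$ only through $\boldsymbol\kappa$. Hence in every ensemble $\hat G$ is uniform given $\boldsymbol\kappa$, and $\boldsymbol\kappa$ is a sufficient statistic. We define

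$$
Y_j=\frac1n\sum_{i=1}^n\binom{\kappa_i}{j},\qquad b_j=\Big\langle\binom kj\Big\rangle .
$$

For an ensemble, $\langle\cdot\rangle$ is the average over $p$. For a single network, $p$ is its empirical degree distribution. The *thinning* $s\circ p$ is the law of $\mathrm{Bin}(k,s)$ with $k\sim p$, extended linearly to signed sequences. It multiplies $b_j$ by $s^j$, and $s\circ(s'\circ p)=(ss')\circ p$.

The condition $m\ge1$ cannot be dropped. If isolated nodes are allowed, then $G$ and a random induced subgraph of $G$ of any size $N'\geq n$ produce samples with the same law. The latent variable ensemble of Ref. [1] has a similar degeneracy, because its link probabilities are invariant under $(N,\theta)\to(cN,\sqrt c\,\theta)$.

Below, $c$ and $C$ are positive constants that do not depend on $N$ or $n$. The symbols $O_P$ and $o_P$ denote orders in probability.

## III. The network size as a first zero

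In this section $G$ is any fixed network, and only the sample is random. We will construct a function $\Phi$ such that

$$
\Phi(1)=0,\qquad \Phi(s)\ge\rho(1-s)^a\quad(0\le s\le1). \tag{1}
$$

We will also construct a statistic $F(X)$ and a nondecreasing tolerance $\tau(X)$, both computable from $\hat G$ for any trial size $X$. With probability at least $1-\delta$ they will satisfy

$$
|F(X)-\Phi(X/N)|\le\tau(N)\qquad\text{for all } n\le X\le N. \tag{2}
$$

Our estimator $N_\star$ is the smallest integer $X\ge n$ with $F(X)\le\tau(X)$. On the event (2) we have $F(N)\le\tau(N)$, so $N_\star\le N$. Consequently $\Phi(N_\star/N)\le2\tau(N)$, and

$$
0\le 1-\frac{N_\star}{N}\le\Big(\frac{2\tau(N)}{\rho}\Big)^{1/a}. \tag{3}
$$

The estimator does not require knowledge of $a$ or $\rho$.

### A. The case of bounded degrees

Let $r=K-m+1\ge2$ and $1\le a\le r$. Let $\mathcal W$ be the class of networks with all degrees in $\{m,\dots,K\}$ in which at least a fraction $\rho$ of the nodes has degree at most $m+a-1$. For $a=r$ the last condition is void.

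The polynomial $\binom{K-x}{r}$ vanishes for $x=m,\dots,K$ and is at least one for $x=0,\dots,m-1$. By inclusion–exclusion it equals $\sum_{j=0}^r c_j\binom xj$, where $c_j=(-1)^j\binom{K-j}{r-j}$. Its average over $s\circ p$ is

$$
\Phi(s)=\sum_{j=0}^r c_jb_js^j .
$$

A node of degree at most $m+a-1$ falls below $m$ with probability at least $(1-s)^a$, which gives Eq. (1). To first order in $1-s$ only the nodes of degree $m$ contribute, so

$$
\Phi'(1)=-m\,p(m). \tag{4}
$$

We set

$$
F(X)=\sum_{j=0}^r c_jY_j\Big(\frac Xn\Big)^j,\qquad 
\tau(X)=\frac{2^r(r+1)^2}{\delta}\binom Kr\sqrt{\frac{X^r}{n^{r+1}}}. \tag{5}
$$

For $m=1$ this is simply $F(X)=n^{-1}\sum_i(1-X/n)^{\kappa_i}$.

**Result 1.** *For every network in $\mathcal W$ and every $n\le N$, Eq. (3) holds with probability at least $1-\delta$. The relative error is therefore $O\big((N^r/n^{r+1})^{1/(2a)}\big)$.*

To show this, note that $nY_j$ counts the stars with $j$ leaves whose $j+1$ nodes are all sampled. Thus

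$$
\mathbb EY_j=b_j\prod_{i=1}^j\frac{n-i}{N-i},\qquad |\mathbb EY_jf^{-j}-b_j|\le\binom Kj\frac{j^2}{n}.
$$

There are at most $N\binom Kj$ stars, and each shares a node with at most $(j+1)^2\binom Kj$ stars. The indicators of disjoint stars have nonpositive covariance. For overlapping stars the covariance is at most $f^{j+1}$. Hence

$$
\mathrm{Var}(Y_jf^{-j})\le(j+1)^2\binom Kj^2\frac1{nf^j}. \tag{6}
$$

The left side of Eq. (2) is at most $\sum_j|c_j|\,|Y_jf^{-j}-b_j|$. Since $|c_j|\binom Kj=\binom Kr\binom rj$, the mean of this sum is at most $\delta\tau(N)$. Markov's inequality gives Eq. (2).

### B. The case of unbounded degrees

Let $\mathcal U$ be the class of networks without isolated nodes, with $\langle k^2\rangle\le B$, in which at least a fraction $\rho$ of the nodes has degree at most $a$. The function $\Phi(s)=\langle(1-s)^k\rangle$ obeys Eq. (1).

The statistic $n^{-1}\sum_i(1-X/n)^{\kappa_i}$ now has very large fluctuations for $X>2n$, so we regularize it by a truncated Borel sum. The Laguerre polynomials $\mathcal L_k(y)=\sum_j\binom kj(-y)^j/j!$ satisfy

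$$
\mathbb E\,\mathcal L_{\mathrm{Bin}(k,f)}(y)=\mathcal L_k(fy),\qquad
\int_0^\infty e^{-x}\mathcal L_k(sx)\,dx=(1-s)^k,\qquad |\mathcal L_k(y)|\le e^{y/2}\quad(y\ge0).
$$

The two identities follow term by term, and the inequality is Eq. (7.21.3) of Ref. [16]. Put $n_e=n/B>1$, $t=X/n$ and $T=\ln n_e/\max(1,t-1)$, and define

$$
F(X)=\frac1n\sum_{i=1}^n\int_0^Te^{-x}\mathcal L_{\kappa_i}(tx)\,dx,\qquad \tau(X)=\frac{12}{\delta}(2+T)e^{-T/2}. \tag{7}
$$

The tolerance is nondecreasing in $X$, and $T=2\alpha\ln n_e$ at $X=N$.

**Result 2.** *For every network in $\mathcal U$ and every $B<n\le N$, Eq. (3) holds with probability at least $1-\delta$. The relative error is therefore $O\big([(1+\alpha\ln n_e)\,n_e^{-\alpha}]^{1/a}\big)$.*

We first show that for any function $h$ with $|h|\le1$,

$$
\mathbb E\Big|\frac1n\sum_ih(\kappa_i)-\sum_jh(j)\,(f\circ p)(j)\Big|\le\frac{6}{\sqrt{n_e}}. \tag{8}
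$$

Adding or removing a node $v$ from the sample changes $\sum_ih(\kappa_i)$ by at most $1+2k_v\le3k_v$. Suppose each node is sampled independently with probability $f$. Then the sum has mean $n\sum_jh(j)(f\circ p)(j)$, and by the Efron–Stein inequality [17] its variance is at most $9nB$.

We can realize this sample and the sample of fixed size as initial segments of one random ordering of the nodes. They then differ by an exchangeable set of expected size at most $\sqrt n$. This changes the sum by at most $3\langle k\rangle\sqrt n\le3\sqrt{nB}$ on average, and Eq. (8) follows.

Now let

$$
E(y)=e^{-y/2}\Big|\frac1n\sum_i\mathcal L_{\kappa_i}(y)-\langle\mathcal L_k(fy)\rangle\Big|.
$$

By Eq. (8) and Markov's inequality, with probability at least $1-\delta$,

$$
\int_0^{2\ln n_e}E(y)\,dy\le\frac{12\ln n_e}{\delta\sqrt{n_e}} .
$$

For every $t\ge1$ we have $tT\le2\ln n_e$, $\ln n_e\le tT$ and $\max(1,e^{T(t/2-1)})=\sqrt{n_e}\,e^{-T/2}$. On the event above, for all $X\le N$ and with $s=X/N$, it follows that

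$$
|F(X)-\Phi(s)|\le\int_0^Te^{x(t/2-1)}E(tx)\,dx+\int_T^\infty e^{-x+sx/2}dx\le\Big(\frac{12T}{\delta}+2\Big)e^{-T/2}\le\tau(N).
$$

This is Eq. (2).

The error vanishes as soon as $f\ln N\to\infty$. This remains true for scale-free networks with bounded $\langle k\rangle$ and $\langle k^2\rangle\le N^\beta$, $\beta<1$. In that case one takes $B=n^{\beta'}$ with $\beta<\beta'<1$, and half of the nodes have degree at most $2\langle k\rangle$.

Results 1 and 2 hold network by network. Under any prior carried by $\mathcal W$ or $\mathcal U$, the sizes that violate Eq. (3) therefore have expected posterior probability at most $\delta$.

## IV. Bayesian estimation of the network size

### A. The likelihood of the sampled subgraph

Let $P$ be the law of $\boldsymbol\kappa$ in $\mathcal E(N,p)$, and let $Q$ be the law of $n$ independent draws from $f\circ p$. The two differ because the sampled degrees are dependent. Let $\ell=\sum_i\kappa_i/2$ be the number of sampled links, and put

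$$
\lambda=\frac{nf\langle k\rangle}{2},\qquad z=\frac{\ell-\lambda}{\sqrt\lambda}.
$$

We call a sequence of models *regular* if three conditions hold:

- $f\le f_0<1$ and $n^2/N\to\infty$.
- $p(0)=0$ and $\sum_{k>y}p(k)\le Cy^{-5}$.
- Either $p$ is a point mass with $\langle k\rangle N$ even, or its variance $\sigma^2$ obeys

$$
N\sigma^2\to\infty,\qquad \sum_k\min\{p(k),p(k+1)\}\ge\sigma^2/C,\qquad\langle|k-\langle k\rangle|^3\rangle\le C\sigma^2. \tag{9}
$$

For regular sequences the Appendix proves two facts.

**(L1)** For every $\delta>0$ there is $c>0$ such that, for large $N$, $P\ge c\mu$. Here $\mu\le Q$ is a measure on the sequences with even sum, and it misses at most $\delta$ of their $Q$-probability.

**(L2)** Suppose also that $f\to0$ and that $p$ stays in a compact subset of the open simplex of distributions on $\{m,\dots,K\}$. For $A>0$ let

$$
P_A(\boldsymbol\kappa)=\sqrt2\,e^{z^2/2}\,Q(\boldsymbol\kappa)\,\mathbb 1\{\ell\in\mathbb Z,\ |z|\le A\}. \tag{10}
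$$

Then $\sum_{\boldsymbol\kappa}|P-P_A|\to\mathrm{Prob}(|Z|>A)$, where $Z$ is a standard Gaussian variable.

### B. The posterior distribution

Fix $m<K$. Let $\Pi$ be positive and continuous on the open simplex. Let $\pi(N)\propto g(N/N_0)$, where $g$ is positive, continuous, nonincreasing and integrable on $[1,\infty)$. This covers the power-law prior of Ref. [1], as well as its exponential prior with scale of order $N_0$.

Let $\tilde N$ be the smallest positive zero of the polynomial $F$ in Eq. (5), and define

$$
W^2=\frac{Y_r\,(\tilde N/n)^{2r}}{n\,F'(\tilde N)^2}.
$$

**Result 3.** *Let $N_0\to\infty$ with $N_0^{r/(r+1)}\ll n\ll N_0$. In probability under the hierarchical ensemble,*

$$
\sum_{N'}\Big|P(N'|\hat G)-\frac{e^{-(N'-\tilde N)^2/(2W^2)}}{\sqrt{2\pi}\,W}\Big|\to0, \tag{11}
$$

*and*

$$
\frac{W^2}{N^2}=(1+o_P(1))\,\frac{\big\langle\binom kr\big\rangle}{[m\,p(m)]^2}\,\frac{N^r}{n^{r+1}}. \tag{12}
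$$

*If instead $n=O(N_0^{r/(r+1)})$, no estimator has $o_P(1)$ relative error, and the posterior does not concentrate.*

The limit does not depend on either prior. The derivation has three steps.

Under the prior, $(N/N_0,p)$ lies with probability arbitrarily close to one in a compact subset of the product of $(1,\infty)$ and the open simplex. We therefore estimate uniformly on such subsets. By (L2), events of vanishing $Q$-probability have vanishing $P$-probability, so orders in probability can be computed under $Q$. We put $\epsilon=(nf^r)^{-1/2}$, which tends to zero, and $u_j=f^jb_j$.

*Location of the zero.* Under $Q$ we have $(Y_j-u_j)f^{-j}=O_P((nf^j)^{-1/2})$, which is $o_P(\epsilon)$ for $j<r$. Uniformly for $0\le s\le2$, therefore,

$$
F(sN)=\Phi(s)+(-1)^r(Y_r-u_r)f^{-r}s^r+o_P(\epsilon),
$$

and the same holds for the derivative in $s$. We use Eq. (1), with $a=1$ and $\rho=p(m)$, together with Eq. (4). They show that $\tilde N$ exists with probability tending to one, and that $\tilde\eta=\tilde N/N-1$ obeys

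$$
m\,p(m)\,\tilde\eta=(-1)^r(Y_r-u_r)f^{-r}+o_P(\epsilon). \tag{13}
$$

In particular $\tilde\eta=O_P(\epsilon)$ and $NF'(\tilde N)=-mp(m)+o_P(1)$. This gives Eq. (12).

*Expansion of the likelihood.* The moments $b_1,\dots,b_{r-1}$ are affine coordinates on the simplex, so we can use $N$ and $\mathbf u=(u_1,\dots,u_{r-1})$ as parameters. Keep $\mathbf u$ fixed and move to $N'=N(1+\eta)$, with $|\eta|\le H\epsilon$ and $H$ fixed. Then $p$ changes by $O(\epsilon)$, and for $j\ge r$ the moment $u_j$ changes by $\Delta u_j=O(\epsilon f^j)$.

The new distribution must also obey $\sum_jc_jb_j=0$. This reads

$$
\Phi(1+\eta)+(-1)^r\Delta u_r\,f^{-r}(1+\eta)^r=0,
$$

so that

$$
(-1)^r\Delta u_r\,f^{-r}=m\,p(m)\,\eta+O(\epsilon^2). \tag{14}
$$

The probabilities $q_j=(f\circ p)(j)=\sum_{i\ge j}(-1)^{i-j}\binom iju_i$ equal $u_j(1+O(f))$. Their relative changes $d_j=\Delta q_j/q_j$ thus satisfy $nq_jd_j^2=O(f^{|j-r|})$, and $d_r=\Delta u_r/u_r+o(\epsilon)$.

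Let $n_j$ be the number of sampled nodes with $\kappa_i=j$. Since $\sum_jq_jd_j=0$, the change of $\ln Q(\boldsymbol\kappa)$ is

$$
\Delta\ln Q=\sum_j(n_j-nq_j)\ln(1+d_j)+n\sum_jq_j[\ln(1+d_j)-d_j].
$$

We have $n_j-nq_j=O_P(\sqrt{nq_j})$, so only the term $j=r$ survives. Moreover $n_r-nq_r=n(Y_r-u_r)+o_P(\sqrt{nf^r})$. Using Eqs. (12)–(14), we obtain uniformly in $\eta$

$$
\Delta\ln Q=\frac n{u_r}\Big[(Y_r-u_r)\Delta u_r-\frac{(\Delta u_r)^2}2\Big]+o_P(1)
=\frac{(N-\tilde N)^2-(N'-\tilde N)^2}{2W^2}+o_P(1). \tag{15}
$$

*Passage to the posterior.* Replace $P$ by $P_A$ in the joint law of $(N,p,\boldsymbol\kappa)$. By (L2) and bounded convergence, the change in $L^1$ norm tends to zero if $A\to\infty$ slowly enough. The conditional law of the size given $(\boldsymbol\kappa,\mathbf u)$ then changes by $o_P(1)$ in total variation.

The factor multiplying $Q$ in Eq. (10) depends on the parameters only through $\lambda=nu_1/2$, so it cancels from this conditional law. What remains is proportional to

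$$
\pi(N')\,\Pi\big(p(N',\mathbf u)\big)\,N'^{\,r(r-1)/2}\,Q(\boldsymbol\kappa|N',\mathbf u),
$$

where the power of $N'$ is the Jacobian of the change of variables. In the window $|N'/N-1|\le H\epsilon$ the first three factors are constant up to $1+o(1)$. By Eq. (15), the last factor is proportional to the Gaussian in Eq. (11), up to $1+o_P(1)$.

The true size is itself a draw from the conditional law, and $N/\tilde N-1=O_P(\epsilon)$. For large $H$, with probability close to one, both the conditional law and the Gaussian therefore put almost all their mass in the window. Their distance is thus $o_P(1)$. The Gaussian depends only on $\hat G$, so averaging over $\mathbf u$ proves Eq. (11).

Finally, suppose that for $n=O(N_0^{r/(r+1)})$ some estimator had relative error $o_P(1)$. Choose $n'\ge n$ such that $N_0^r/n'^{\,r+1}\to0$ sufficiently slowly. Applied to part of a sample of size $n'$, this estimator would have error $o_P(W)$, which contradicts Eq. (11). This completes the derivation.

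The degree distribution is recovered as well. The statistics $Y_j(\tilde N/n)^j$, $j<r$, estimate its coordinates $b_j$ with error $O_P(\epsilon)$.

## V. The limits of any inference method

Here we show that the worst-case errors of Sec. III cannot be reduced by any method, even for networks drawn from the ensembles of Ref. [1].

**Result 4.** *Fix $f_0<1$ and $\rho<1$. For the class $\mathcal U$, assume also that $B>a^2$ is fixed. There is $c>0$ such that, for all large $N$ and all $n\le f_0N$, there are two ensembles $\mathcal E(N,p)$ and $\mathcal E(N^+,p^+)$, $N<N^+\le2N$, with the following properties. Both produce networks in the class with probability tending to one. In at least one of them, any given estimator has, with probability at least $c$, a relative error of at least*

$$
c\,\min\Big\{1,\Big(\frac{N^r}{n^{r+1}}\Big)^{1/(2a)}\Big\}\quad\text{for }\mathcal W,\qquad
c\,\Big[\frac{n^{-\alpha}}{(1+\alpha\ln n)^6}\Big]^{1/a}\quad\text{for }\mathcal U. \tag{16}
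$$

A smaller sample is a function of a larger one. It therefore suffices to treat $n\ge N^{r/(r+1)}$ for $\mathcal W$ and $n\ge N/\ln N$ for $\mathcal U$, because at these sample sizes the bounds (16) are already of order one.

We take $N^+$ even and write $s=N/N^+=1-\varepsilon$. The values of $\varepsilon$ chosen below satisfy $N\varepsilon\to\infty$, so rounding changes them only by a factor $1+o(1)$. We look for $p$ of the form

$$
p=s\circ p^+-\Delta ,
$$

where $\Delta$ removes the forbidden degrees and is almost erased by sampling. The one-node laws of $Q^+$ and $Q$ are then $q^+=(sf)\circ p^+$ and $q^+-f\circ\Delta$. It is enough to achieve

$$
n\sum_j\frac{[(f\circ\Delta)(j)]^2}{q^+(j)}\le\frac1{50}. \tag{17}
$$

Indeed, Eq. (17) and Pinsker's inequality [18] bound the total variation distance between $Q$ and $Q^+$ by $1/10$. The $Q$-probability of an even sum is $[1+\langle(1-2f)^k\rangle^n]/2$, which tends to $1/2$. Applying (L1) with $\delta=1/10$ to both ensembles, we get

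$$
\sum_{\boldsymbol\kappa}\min(P,P^+)\ge c\sum_{\boldsymbol\kappa}\min(\mu,\mu^+)\ge c\Big[\frac12-\frac3{10}-o(1)\Big].
$$

By sufficiency, the laws of $\hat G$ have the same overlap. No value lies within relative distance $\varepsilon/3$ of both $N$ and $N^+$. The two probabilities of an error larger than $\varepsilon/3$ thus add up to at least this overlap. This is Le Cam's two-point argument [18].

### A. The case of bounded degrees

Let $k_0=m+a-1$. Choose $p^+$ positive exactly on $\{k_0,\dots,K\}$, with $p^+(k_0)>\rho$. Let $e_m,\dots,e_K$ be the Lagrange interpolation polynomials of the points $m,\dots,K$, and define

$$
p(k)=(s\circ p^+)(k)+\sum_{x<m}(s\circ p^+)(x)\,e_k(x),\qquad m\le k\le K.
$$

The first term is at least $c\varepsilon^{a-1}$ and the second is $O(\varepsilon^a)$, so $p$ is positive for small $\varepsilon$. By construction $\Delta=O(\varepsilon^a)$, and $\Delta$ annihilates all polynomials of degree less than $r$. In particular $p$ is normalized.

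The factorial moments of $f\circ\Delta$ vanish at orders $i<r$ and are $O(\varepsilon^af^i)$ at orders $i\ge r$. Hence $(f\circ\Delta)(j)=O(\varepsilon^af^{\max(j,r)})$. On the other hand $q^+(j)\ge cf^j$ for $j\le K$. The left side of Eq. (17) is therefore $O(\varepsilon^{2a}nf^r)$, and we can take $\varepsilon=c_1(nf^r)^{-1/(2a)}$ with $c_1$ small.

Both models are regular. For $a<r$, both distributions give mass at least $c$ to $k_0$ and to $k_0+1$. For $a=r$, $p^+$ is a point mass, while $1-p(K)$, $p(K-1)$ and $\sigma^2$ are all of order $\varepsilon$.

### B. The case of unbounded degrees

Choose $p^+$ on $k\ge a$, with $p^+(k)\propto k^{-6}$ for $k>a$. Take $p^+(a)$ so close to one that $p^+(a)>\rho$ and $\langle k^2\rangle<B$. We first note that

$$
(v\circ p^+)(j)\ge c\,v^5(j+1)^{-6}\qquad\text{if } j\ge a\ \text{ or }\ v\le f_0. \tag{18}
$$

To see this, write the left side as $v^{-1}\mathbb E\,p^+(V-1)$. Here $V$ is the time of the $(j+1)$-th success in trials of success probability $v$, and $\mathbb EV=(j+1)/v$. For $j\ge a$, Eq. (18) follows from Jensen's inequality. For $j<a$ we first condition on the failure of the first $a$ trials, which has probability at least $(1-f_0)^a$.

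Adapting the extremal functions of Ref. [12], we define $\Delta$ by

$$
\sum_k\Delta(k)\zeta^k=\theta\,\psi(\zeta),\qquad \psi(\zeta)=(1-\zeta)^{12}\exp\Big(-\frac{x\zeta}{1-\zeta}\Big),\qquad\theta=(s\circ p^+)(0)\le\varepsilon^a,
$$

with $x\ge0$. Then $p(0)=0$.

The generating function of $v\circ\Delta$ is $\theta\psi(\zeta)$ with $\zeta=1-v+vw$. For $|w|<1$ we have $|1-\zeta|\le2v$ and $\mathrm{Re}\,(1-\zeta)^{-1}\ge1/(2v)$. The sixth derivative of $\psi$ equals the exponential factor times a polynomial in $\zeta$ and $x$, of degree six in $x$. Cauchy's estimate, applied to the generating function and to its sixth derivative in $w$, gives

$$
|(v\circ\Delta)(j)|\le C\theta\,v^6(1+x)^6e^{x[1-1/(2v)]}(j+1)^{-6},\qquad0<v\le1. \tag{19}
$$

In particular $\Delta$ is summable. Since $\psi(\zeta)\to0$ as $\zeta\to1^-$, its sum is zero and $p$ is normalized. We now choose

$$
\begin{aligned}
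x&=2\alpha\ln n,&\varepsilon^a&=c_1(1+x)^{-6}e^{-x/2}&&\text{if } f<1/2,\\
x&=0,&\varepsilon^a&=c_1n^{-1/2}&&\text{if } f\ge1/2.
\end{aligned}
$$

For $k\ge a$, Eq. (18) with $v=s$ and Eq. (19) with $v=1$ give $|\Delta(k)|\le Cc_1(s\circ p^+)(k)$. For $1\le k<a$ we have $|\Delta(k)|\le C\varepsilon^a(1+x)^a$ and $(s\circ p^+)(k)\ge c\varepsilon^{a-1}$. Their ratio is at most $C\varepsilon(1+x)^a=O(c_1^{1/a})$.

For small $c_1$, therefore, $p$ is a probability distribution that lies within a factor close to one of $s\circ p^+$ at every $k\ge1$. It is regular, and it obeys $p(a)>\rho$ and $\langle k^2\rangle<B$.

Finally we use Eq. (18) with $v=sf$ and Eq. (19) with $v=f$. They bound the left side of Eq. (17) by

$$
Cn\theta^2(1+x)^{12}e^{x(2-1/f)}\le Cc_1^2,
$$

as required.

In both constructions the inequalities defining the class hold for $p$ and $p^+$ with a fixed margin. By Chebyshev's inequality, independent degrees violate them with probability $O(1/N)$. The event on which we condition in Sec. II has probability at least $cN^{-1/2}$ (see the Appendix). The networks thus belong to the class with probability tending to one, which completes the derivation of Result 4.

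## VI. Conclusions

We have shown that the size of a sparse network without isolated nodes can be inferred from one induced subgraph, with no knowledge of the degree distribution or of the true degrees of the sampled nodes. For bounded degrees, the grand canonical posterior has the explicit Gaussian limit given by Eqs. (11) and (12).

The results also measure the cost of not knowing $p(k)$. If the degrees are bounded and $\langle k\rangle$ is known, Eq. (6) shows that the familiar link-counting estimate $n^2\langle k\rangle/(2\ell)$ [3] needs only $n\gg\sqrt N$. Without this input the threshold is $N^{r/(r+1)}$, and for unbounded degrees it is $N/\ln N$. In the latter case, with $a=1$, an error of order $n^{-1/2}$ up to logarithms is attained if at least half of the nodes are sampled. It is impossible at any smaller fixed fraction.

Some questions remain open. For unbounded degrees our upper and lower bounds differ by a power of $1+\alpha\ln n$. The Gaussian limit has been proved for a fixed cutoff and a vanishing sampling fraction, in probability under the prior. It would also be interesting to extend the method to directed networks, multiplex networks and simplicial complexes.

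## Appendix: Derivation of (L1) and (L2)

We represent the network by a uniform pairing of stubs, conditioned to be simple.

*Two standard tools.* The first is due to Janson [19, Theorem 1.1 and Corollary 1.5]. Consider degrees $d_i$ with even sum $\sum_id_i\to\infty$. If $\sum_id_i^2=O(\sum_id_i)$, the pairing is simple with probability bounded away from zero. If the degrees are bounded, this probability is $e^{-\Lambda-\Lambda^2}+o(1)$, where $\Lambda=\sum_id_i(d_i-1)/(2\sum_id_i)$.

The second is a local limit theorem. Under Eq. (9), the sum $S_N$ of $N$ independent draws from $p$ obeys, uniformly in the integer $y$,

$$
\mathrm{Prob}(S_N=y)=\frac{e^{-(y-N\langle k\rangle)^2/(2N\sigma^2)}+o(1)}{\sqrt{2\pi N\sigma^2}}. \tag{A1}
$$

Indeed, the third-moment bound gives the central limit theorem. The second condition in Eq. (9) says that $p$ contains, with total weight at least $\sigma^2/C$, a mixture of uniform laws on pairs $\{k,k+1\}$ (cf. Ref. [20]). Its characteristic function is therefore at most $1-c\sigma^2\phi^2$ in modulus for $|\phi|\le\pi$. Fourier inversion and dominated convergence give Eq. (A1).

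Call a list of at most $N$ degrees *good* if its maximum is at most $N^{1/3}$ and its sum of squares is at most $(\langle k^2\rangle+1)N$. By the tail bound and Chebyshev's inequality, independent degrees fail to be good with probability $O(N^{-2/3})$. By Janson's theorem, good sequences of $N$ positive degrees with even sum are graphical for large $N$. Together with Eq. (A1), this shows that the conditioning event of Sec. II has probability at least $cN^{-1/2}$.

*Factorization of the likelihood.* By exchangeability we may sample the first $n$ nodes. Let $\mathbf k$ be their true degrees and $D=\sum_{i\le n}k_i$. Extend $Q$ to pairs $(\mathbf k,\boldsymbol\kappa)$ by drawing $k_i\sim p$ and $\kappa_i\sim\mathrm{Bin}(k_i,f)$ independently. Call a pair *typical* if $\ell$ is an integer and

$$
|z|\le A',\quad |D-n\langle k\rangle|\le A'\sigma\sqrt n,\quad\sum_i\kappa_i(\kappa_i-1)\le A'f\lambda,\quad\sum_{i\le n}k_i^2\le A'n,\quad\max_{i\le n} k_i\le N^{1/3}.
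$$

By the Markov and Chebyshev inequalities, the atypical pairs with integer $\ell$ have $Q$-probability $O(1/A')+o(1)$.

Let $\omega(\ell)$ be the probability that a uniform pairing has exactly $\ell$ links among the $D$ sampled stubs. Given $\ell$, the $2\ell$ stubs involved form a uniform subset of the sampled stubs. The pairing therefore produces $\boldsymbol\kappa$ with probability

$$
\omega(\ell)\binom D{2\ell}^{-1}\prod_i\binom{k_i}{\kappa_i}.
$$

Summing only over good lists of unsampled degrees, we obtain for typical pairs

$$
P(\mathbf k,\boldsymbol\kappa)\ge Q(\mathbf k,\boldsymbol\kappa)\,R_1R_2R_3, \tag{A2}
$$

where

$$
R_1=\frac{\omega(\ell)}{\binom D{2\ell}f^{2\ell}(1-f)^{D-2\ell}},\qquad
R_2=\frac{\mathrm{Prob}(S_{N-n}=2L-D,\ \text{good})}{\mathrm{Prob}(S_N=2L)}.
$$

The factor $R_3$ is the minimum, over good lists with sum $2L-D$, of

$$
\frac{\mathrm{Prob}(\text{simple}\mid\text{degrees},\boldsymbol\kappa)}{\mathrm{Prob}(\text{simple}\mid\text{degrees})}.
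$$

We now estimate the three factors, uniformly over typical pairs.

*The factor $R_1$.* By symmetry we can fix the pairing and choose the $D$ stubs at random. Equivalently, we select each stub with probability $v=D/(2L)$ and condition on selecting $D$ of them. Thus $\omega(\ell)$ is the multinomial probability of the counts $(\ell,\,D-2\ell,\,L-D+\ell)$, with cell probabilities $(v^2,\,2v(1-v),\,(1-v)^2)$, divided by $\mathrm{Prob}(\mathrm{Bin}(2L,v)=D)$.

For typical pairs, both $Lv^2$ and $Df/2$ equal $\lambda+O(\sqrt{f\lambda})$. Since $\lambda\to\infty$, Stirling's formula gives

$$
R_1=(1+o(1))\sqrt{\frac2{1-f}}\,\exp\Big[\frac{(2\ell-Df)^2}{4\lambda(1-f)}-\frac{(\ell-Lv^2)^2}{2\lambda(1-f)^2}\Big].
$$

Hence $R_1\ge c$. If $f\to0$, then $R_1=(1+o(1))\sqrt2\,e^{z^2/2}$.

*The factor $R_2$.* For a point mass, $R_2=1$. Otherwise $2L-D=(N-n)\langle k\rangle+O(1+\sigma\sqrt n)$, and the lists that are not good have probability $o(N^{-1/2})$. Equation (A1) then gives $R_2\ge c$, and $R_2\to1$ if $f\to0$.

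*The factor $R_3$.* Condition on which sampled stubs are paired within the sample. The pairing is then generated in three uniform stages, and we bound the probability that each creates no loop or multiple link.

1. The internal stubs are paired. The degrees $\boldsymbol\kappa$ have $\sum_i\kappa_i^2=O(\ell)$ and $\Lambda=O(f)$. By Janson's results this stage succeeds with probability at least $c$, and with probability tending to one in the setting of (L2).

2. The other sampled stubs are attached to unsampled stubs, one sampled node at a time. At least $2L-2D+2\ell\ge cN$ unsampled stubs are free throughout. Given the past, two stubs of node $i$ reach the same node with probability at most $\sum_{j>n}k_j^2/(cN)^2=O(1/N)$. This stage therefore succeeds with probability at least $\prod_{i\le n}(1-Ck_i^2/N)\ge e^{-O(f)}$, where we used $k_i^2\le N^{2/3}$.

3. The remaining unsampled stubs are paired. Their number is at least $cN$, and the squares of the remaining degrees sum to $O(N)$. This stage succeeds with probability at least $c$. In the setting of (L2), its value of $\Lambda$ differs from that of the whole network by $O(f)$.

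It follows that $R_3\ge c$, and that $R_3\ge1-o(1)$ in the setting of (L2).

*Conclusion.* Let $\mu$ be the $\boldsymbol\kappa$-marginal of $Q$ restricted to typical pairs. For $A'$ large enough, Eq. (A2) gives (L1).

In the setting of (L2), take $A'\ge A$. Equation (A2) gives

$$
\limsup\sum_{\boldsymbol\kappa}(P_A-P)_+\le Ce^{A^2/2}/A'.
$$

Since $A'$ is arbitrary, this sum tends to zero.

The law $f\circ p$ satisfies Eq. (9) with $n$ in place of $N$, and its variance is $f\langle k\rangle(1+O(f))$. By Eq. (A1),

$$
Q\Big(\sum_i\kappa_i=2\ell\Big)=\frac{e^{-z^2}+o(1)}{\sqrt{4\pi\lambda}}.
$$

The total mass of $P_A$ therefore tends to $\mathrm{Prob}(|Z|\le A)$. Finally,

$$
\sum_{\boldsymbol\kappa}|P-P_A|=1-\sum_{\boldsymbol\kappa}P_A+2\sum_{\boldsymbol\kappa}(P_A-P)_+\ \longrightarrow\ \mathrm{Prob}(|Z|>A),
$$

which is (L2).
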